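# Sharp rates for local conditioning in Dawson–Watanabe superprocesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi$ be a Dawson–Watanabe superprocess in $\mathbb R^d$ with $d\ge2$, and condition $\xi_t$ to charge the $\varepsilon$-balls around $n$ given points. Kallenberg showed that, as $\varepsilon\to0$, the contents of the balls and the configuration outside a fixed neighborhood of the points become independent, with a universal law in each ball and a Palm law outside. We determine the exact order of the error in total variation. If the exterior begins at distance $R$ from the points, this order is $\varepsilon/R$ for $d\ge3$ and $\log R/\log\varepsilon$ for $d=2$. The upper bound is uniform in the points, which may approach each other. The lower bound applies to every product law, and so gives a necessary and sufficient condition for asymptotic independence. For $d=2$ we also obtain explicit second-order asymptotics for the hitting probabilities and identify the local limits. The proofs use a version of the evolution equation with values in a convolution algebra.

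## 1. Introduction

The starting point of this paper is Kallenberg's local conditioning theorem [11] for a Dawson–Watanabe superprocess, or *DW-process*. In his normalization, this is the measure-valued diffusion $\xi=(\xi_t)$ in $\mathbb R^d$ with $E_\mu e^{-\xi_tf}=e^{-\mu v_t}$, where $v$ solves the evolution equation $\dot v=\frac12\Delta v-v^2$ with $v_0=f\ge0$. We always take $d\ge2$. We assume that $\mu\ne0$ and $\mu p_s<\infty$ for all $s>0$, where $p_s$ is the heat kernel.

Theorem 9.1 of [11] concerns the law of $\xi_t$, given that it charges the $\varepsilon$-balls around distinct points $x_1,\dots,x_n$. As $\varepsilon\to0$, for fixed points and a fixed open neighborhood $G$ of them, the restrictions of $\xi_t$ to the balls and to $G^c$ become independent in total variation. The former are described by a stationary cluster $\tilde\eta$, and the latter by a multivariate Palm distribution. The theorem gives no rate, and neither the points nor $G$ may vary with $\varepsilon$. For $d=2$, it involves a normalizing function whose convergence is left open.

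Our main results are Theorems 7.1 and 7.2. Let $G$ be the union of disjoint balls of radius $R>\varepsilon$ around the points, and put
$$
\gamma=\gamma(\varepsilon,R)=\begin{cases}\varepsilon/R,& d\ge3,\\ \log R/\log\varepsilon,& d=2.\end{cases}
$$
We show that the error in Kallenberg's approximation is $O(\gamma)$, uniformly for points in a bounded set. Thus $G$ may shrink, and the points may merge, as $\varepsilon\to0$. Conversely, for any fixed points and all small $R$ and $\varepsilon$, no product law approximates the conditional law to better than a constant times $\gamma$. Hence $\gamma$ is the exact order of the error, and asymptotic independence holds if and only if $\gamma\to0$.

In the plane we also make the limits explicit. For fixed points, the probability of charging all $n$ balls equals
$$
q_{\mu,t}(x)\left(\frac{2\pi}{|\log\varepsilon|-\log\frac43\cdot\log|\log\varepsilon|}\right)^{n}\Bigl(1+O\bigl(|\log\varepsilon|^{-1}\bigr)\Bigr),
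$$
where $q_{\mu,t}$ is the $n$th moment density. The rescaled contents of the balls converge to independent exponential multiples of Lebesgue measure.

The proofs in [11] decompose $\xi_t$ into clusters of a single small age. We observe instead that the cluster law itself solves the evolution equation, when the square is read as a convolution square (Section 2). Total variation estimates then become norm estimates for a semilinear heat equation, and all ages can be treated at once. Section 3 gives bounds on moment densities that hold up to the diagonals. Section 4 treats one ball, Section 5 reduces several balls to one, and Section 6 contains the planar asymptotics.

Our basic input is the hitting estimate of Dawson, Iscoe and Perkins [3] and Le Gall [14], in the form given in [10, 11]. The moment recursion is due to Dynkin [5], and the spine description of Palm laws to Dawson and Perkins [4]. For continuous-state branching processes, the evolution of the Lévy measure is known to be a coagulation equation [2, 9]; our Lemma 2.1 is a spatial version. The inclusion–exclusion system of Section 5 is an algebra-valued analogue of the one used by Salisbury and Verzani [15] for exit measures.

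The logarithmic correction for the scalar equation in the plane goes back to [7, 8]. One-point asymptotics and exponential limits for planar branching Brownian motion are due to Fleischman [6] and Lee [13]. For branching random walk on $\mathbb Z^2$, Bai, Chen and Lin [1] recently found the probability of occupying a site at time $N$, with relative error $O((\log N)^{-1/2+\delta})$ under a third moment condition. They also proved an exponential limit for the local count, jointly with an independent limit for the total population. The leading constant and the exponential law in Theorem 6.1 are thus superprocess versions of known results. These papers treat one target set and convergence in distribution. We know of no earlier rate, upper or lower, in the theorem of [11].

We write $B_x^r$ for the open ball of radius $r$ around $x$, $\lambda$ for Lebesgue measure, $T_s$ for the heat semigroup, and $W$ for Brownian motion. The restriction of a measure $\zeta$ to $C$ is $1_C\zeta$, and $\zeta f=\int f\,d\zeta$. The canonical cluster $\eta$ rooted at $z$ has $\sigma$-finite law $N_z$, normalized so that
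$$
v_s(z)=N_z(1-e^{-\eta_sf}),\qquad N_z\{\eta_s\ne0\}=1/s .
$$
The stationary cluster $\tilde\eta_s$ has $\sigma$-finite law $\int N_z\{\eta_s\in\cdot\}\,dz$. We put $\tilde\eta=\tilde\eta_1$ and
$$
\chi=\chi(\varepsilon)=P\{\tilde\eta B_0^\varepsilon>0\}.
$$
The norm $\|\cdot\|$ is total variation, and $\sum'_{I\subset J}$ is a sum over nonempty proper subsets. We write $[n]=\{1,\dots,n\}$, and $\mathcal P_n$ for its set of partitions. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d,n,t,\mu$ and a fixed bounded set $K$. The constants $A\ge1$ and $c>0$ may change from line to line, but do not depend on $\varepsilon$, $R$ or the points.

## 2. Algebraic and Gaussian preliminaries

Let $\mathcal A$ be the space of bounded signed measures on the additive semigroup of locally finite measures on $\mathbb R^d$. With convolution as product and total variation as norm, $\mathcal A$ is a commutative Banach algebra. Write $[\zeta]$ for the unit mass at $\zeta$, so that $[\zeta][\zeta']=[\zeta+\zeta']$ and the unit is $1=[0]$. Real numbers are identified with multiples of $1$.

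The Laplace transforms $\Lambda\mapsto\int e^{-\zeta f}\Lambda(d\zeta)$, for bounded $f\ge0$ with bounded support, are multiplicative and determine $\Lambda$. All $\mathcal A$-valued functions below are signed kernels, integrated setwise. We say that $X=X(s,z)$ *solves* $\dot X=\frac12\Delta X+Y$ if, for all $0<r<s$, both $X$ and $Y$ are bounded on $[r,s]\times\mathbb R^d$ and
$$
X(s)=T_{s-r}X(r)+\int_r^sT_{s-a}Y(a)\,da. \tag{2.1}
$$
For a Borel set $C$, define
$$
u_C(s,z)=N_z\{\eta_sC>0\},\qquad V_C(s,z)=N_z\bigl(1-[1_C\eta_s]\bigr)\in\mathcal A .
$$

**Lemma 2.1.** *We have $\|V_C\|=2u_C\le2/s$, and $V_C$ solves $\dot V=\frac12\Delta V-V^2$.*

*Proof.* The first claim is clear. The Laplace transform of $V_C$ at $f$ is the solution of the evolution equation with initial value $1_Cf$. Hence the two sides of (2.1) have the same Laplace transforms. ∎

The linearized equation has a contractive propagator. For a Borel set $F$, which will later be the exterior region, put
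$$
S_{s,r}g(z)=E_z\Bigl[\exp\Bigl(-2\int_r^sV_F(a,W_{s-a})\,da\Bigr)g(W_{s-r})\Bigr].
$$

**Lemma 2.2.** *We have $\|S_{s,r}g\|\le T_{s-r}\|g\|$. Every solution of $\dot X=\frac12\Delta X-2V_FX+Y$ satisfies*
$$
X(s)=S_{s,r}X(r)+\int_r^sS_{s,a}Y(a)\,da,\qquad0<r<s .
$$

*Proof.* The exponent has the form $\Lambda-\|\Lambda\|$ with $\Lambda\ge0$. Its exponential is a compound Poisson law, and so has norm one. After taking Laplace transforms, the second claim is the Feynman–Kac formula with a bounded potential. ∎

Next we record the hitting estimates. Put $\alpha(s)=\varepsilon^{d-2}$ for $d\ge3$, and $\alpha(s)=1/\log(e+s/\varepsilon^2)$ for $d=2$. In both cases $\alpha$ is nonincreasing, and
$$
\alpha(r)\le\alpha(s)\bigl(1+\log(s/r)\bigr),\qquad r\le s. \tag{2.2}
$$

**Lemma 2.3.** *Let $B=B_0^\varepsilon$ and let $C$ be a Borel set. Uniformly in $\varepsilon$, $C$, $s$ and $z$:*

(i) *$\alpha(s)p_s\lesssim u_B(s)\lesssim\alpha(s)p_{As}$ when $s>4\varepsilon^2$;*

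(ii) *$u_C(s,z)\lesssim s^{-1}\exp(-c\operatorname{dist}(z,C)^2/s)$;*

(iii) *$u_B(s)\lesssim\alpha(s)e^{\varepsilon^2/s}p_{As}$ for all $s>0$.*

*Proof.* Part (i) is quoted from [11, Lemma 7.1]. For (ii), cover $C$ by balls of radius $\sqrt s/3$ centered on a lattice of comparable mesh, and sum the bounds in (i). For $s\le4\varepsilon^2$, part (iii) follows from (ii) with $c\le1$, since $\operatorname{dist}(z,B)^2\ge|z|^2/2-\varepsilon^2$ and $s^{d/2-1}\lesssim\alpha(s)$. ∎

In particular, $\chi\asymp\alpha(1)$ for $\varepsilon<1/2$. Simultaneous hits obey a tree inequality.

**Lemma 2.4.** *Let $C_j$, $j\in J$, be finitely many Borel sets, two of which are at positive distance. Put $u_I(s,z)=N_z\{\eta_sC_j>0,\ j\in I\}$. Then $u_J(r)\to0$ uniformly as $r\to0$, and*
$$
u_J(s)\le{\sum_{I\subset J}}'\int_0^sT_{s-r}(u_Iu_{J\setminus I})(r)\,dr .
$$

*Proof.* The first claim follows from Lemma 2.3(ii). Let $\iota_I(\zeta)$ be the indicator that $\zeta$ charges every $C_j$ with $j\in I$. Integrating $\iota_J$ against the equation for $V_{\mathbb R^d}$, we see that $u_J$ solves $\dot u_J=\frac12\Delta u_J+Y$. Here $Y(s,z)$ is the integral of
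$$
\iota_J(\zeta+\zeta')-\iota_J(\zeta)-\iota_J(\zeta')
$$
against two copies of $N_z\{\eta_s\in\cdot\}$. If this expression is positive, then $\zeta$ charges a nonempty proper subfamily $I$, and $\zeta'$ charges all remaining sets. It is therefore at most $\sum'_{I\subset J}\iota_I(\zeta)\iota_{J\setminus I}(\zeta')$. Now let $r\to0$ in (2.1). ∎

We often use the elementary bounds $p_s\lesssim p_{As}\lesssim s^{-d/2}$ and $T_{s-r}p_{Ar}\lesssim p_{As}$. We also need the following comparison.

**Lemma 2.5.** *Let $0<r\le s$, and let $g$ be $\mathcal A$-valued with $\|g\|\le p_{Ar}$. Then*
$$
\|T_{s-r}g-(\lambda g)p_s\|\lesssim(r/s)^{1/2}p_{(A+2)s},\qquad|p_{s-r/2}-p_s|\lesssim(r/s)\,p_{2s}.
$$

*Proof.* For $a\in[s/2,s]$ we have $|\nabla p_a|\lesssim s^{-1/2}p_{2s}$ and $|\partial_ap_a|\lesssim s^{-1}p_{2s}$. This gives the second bound. The first is trivial for $r\ge s/2$. For $r<s/2$,
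$$
|p_{s-r}(z-y)-p_s(z)|\lesssim s^{-1/2}|y|\int_0^1p_{2s}(z-\theta y)\,d\theta+(r/s)p_{2s}(z).
$$
Integrate against $p_{Ar}(y)\,dy$, using $|y|p_{Ar}(y)\lesssim r^{1/2}p_{2Ar}(y)$. ∎

## 3. Moment densities and tree sums

From now on, except in Lemma 4.1 and Section 6, we assume that
$$
x_1,\dots,x_n\in K,\qquad0<\varepsilon<R\le\tfrac12,\qquad|x_i-x_j|\ge2R\ \ (i\ne j),\qquad\gamma\le\gamma_0, \tag{3.1}
$$
for a small constant $\gamma_0\le1/2$. Put
$$
h=R^2,\qquad k(s)=(1+h/s)\,e^{\varepsilon^2/s}.
$$
The factor $k$ measures the loss in our estimates at small ages. It is bounded for $s\ge h\wedge t$.

Note that $\varepsilon/R\to0$ as $\gamma\to0$; for $d=2$ this holds since $\varepsilon/R=R^{1/\gamma-1}$. We may thus choose $\gamma_0$ so that, for each of the finitely many constants $c$ occurring below,
$$
k(s)^4e^{-ch/s}\lesssim e^{-ch/2s},\qquad s>0. \tag{3.2}
$$
Direct integration gives
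$$
\chi\lesssim\chi\int_0^{t\vee1}s^{-d/2}e^{-ch/s}\,ds\lesssim\gamma. \tag{3.3}
$$
Since $\gamma\le1/2$, we have $\alpha(h)\asymp\chi$. Hence (2.2) and Lemma 2.3 yield
$$
\alpha(s)\lesssim\chi\bigl(1+\log_+(h/s)\bigr),\qquad u_{B_0^\varepsilon}(s)\lesssim\chi\,k(s)\,p_{As}. \tag{3.4}
$$

Define $q_j(s,z)=p_s(z-x_j)$, and for $J\subset[n]$ with $|J|\ge2$ let
$$
q_J(s)={\sum_{I\subset J}}'\int_0^sT_{s-r}(q_Iq_{J\setminus I})(r)\,dr,\qquad q_{\mu,t}(x)=\sum_{\pi\in\mathcal P_n}\prod_{J\in\pi}\mu q_J(t).
$$
By [11, Theorem 4.2, Lemma 5.2 and Theorem 5.3], each $q_J(s)$ is finite and integrable, and $q_{\mu,t}$ is the positive, continuous density of $E_\mu\xi_t^{\otimes n}$ off the diagonals. Increasing the age in $q_J$ gains a Gaussian factor.

**Lemma 3.1.** (i) *For $j\in J$, we have $q_J(s,z)\lesssim e^{-|z-x_j|^2/4s}q_J(2s,z)$.*

(ii) *We have $q_J(s)\lesssim q_J(As)$, $T_{s-r}q_J(Ar)\lesssim q_J(As)$, and, for $\emptyset\ne I\subsetneq J$,*
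$$
\int_0^sT_{s-r}(q_Iq_{J\setminus I})(Ar)\,dr\lesssim q_J(As).
$$

(iii) *If $I,I'$ are nonempty and $|I\cup I'|\ge2$, then*
$$
k(s)^4(q_Iq_{I'})(As)\lesssim e^{-ch/s}(q_Iq_{I'})(2As).
$$

*Proof.* Part (i) follows by induction from $p_s(y)=2^{d/2}e^{-|y|^2/4s}p_{2s}(y)$ and
$$
\frac{|z-y|^2}{s-r}+\frac{|y-x_j|^2}{r}\ge\frac{|z-x_j|^2}{s}.
$$
Part (ii) follows from $p_s\le A^{d/2}p_{As}$, the recursion, and its consequence $T_{s-r}q_J(r)\le q_J(s)$. For (iii), choose distinct $i\in I$ and $j\in I'$. Then $|z-x_i|^2+|z-x_j|^2\ge2h$, and we may apply (i) and (3.2). ∎

The next lemma shows that such changes of age cost only a constant, however close the points are.

**Lemma 3.2.** *For fixed $s>0$, uniformly in $\pi\in\mathcal P_n$ and distinct $x_1,\dots,x_n\in K$,*
$$
\prod_{J\in\pi}\mu q_J(s)\lesssim q_{\mu,t}(x).
$$

*Proof.* Put $\nu_J(s)=\lambda q_J(s)$ and $\nu_J=\nu_J(1)$. We show by induction on $|J|$ that, uniformly for $s$ in compact subsets of $(0,\infty)$:

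(a) $\nu_J(s)\asymp\nu_J$, and $\nu_I\nu_{J\setminus I}\lesssim\nu_J$ for $\emptyset\ne I\subsetneq J$;

(b) $q_J(s,z)\lesssim\nu_J$ for all $z$;

(c) $q_J(s,z)\gtrsim\nu_J$ for $z$ in bounded sets.

This is clear for $|J|=1$. For $|J|\ge2$, put $\sigma=\sum'\nu_I\nu_{J\setminus I}$, and note that
$$
\nu_J(s)={\sum}'\int_0^s\lambda(q_Iq_{J\setminus I})(r)\,dr .
$$
For fixed $a<1<b$, the induction hypothesis gives $\nu_J(b)-\nu_J(a)\lesssim\sigma$. It also gives $\nu_J(a)\gtrsim\sigma$, by integration over $[a/2,a]$. This proves (a). Then (b) follows from
$$
q_J(s)=T_{s/2}q_J(s/2)+{\sum}'\int_{s/2}^sT_{s-r}(q_Iq_{J\setminus I})(r)\,dr\lesssim\nu_J+\sigma .
$$
By (b) and Lemma 3.1(i), we have $q_J(s,z)\lesssim\nu_Je^{-|z|^2/8s}$. By (a), half the mass of $q_J(s/2)$ then lies in a ball that does not depend on $x$. Now (c) follows from $q_J(s)\ge T_{s/2}q_J(s/2)$.

The Gaussian bound and (c) give $\mu q_J(s)\asymp\nu_J$. By (a), $\prod_{J\in\pi}\nu_J\lesssim\nu_{[n]}\lesssim\mu q_{[n]}(t)\le q_{\mu,t}(x)$. ∎

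Given a Borel set $F$ and $\mathcal A$-valued functions $X_1,\dots,X_n$, we define the *tree sums*
$$
X_J(s)={\sum_{I\subset J}}'\int_0^sS_{s,r}(X_IX_{J\setminus I})(r)\,dr,\qquad|J|\ge2,
$$
$$
\mathcal T(X_1,\dots,X_n)=\mathcal L_\mu(1_F\xi_t)\sum_{\pi\in\mathcal P_n}\prod_{J\in\pi}\mu X_J(t).
$$
The map $\mathcal T$ is $\mathcal A$-linear in each argument.

**Lemma 3.3.** *Suppose that $\|X_j(s)\|\le k(s)^2q_j(As)$ for all $j$ and $s\le t$. Then, uniformly in $F$,*
$$
\|X_J(s)\|\lesssim q_J(As)\quad(|J|\ge2,\ s\le t),\qquad\|\mathcal T(X_1,\dots,X_n)\|\lesssim q_{\mu,t}(x).
$$

*Proof.* The first bound follows by induction from Lemmas 2.2 and 3.1(ii)–(iii). The second then follows from Lemma 3.2. ∎

When $F$ is disjoint from $B_{x_j}^R$, put
$$
Q_j(s,z)=p_s(z-x_j)\,E_{x_j}\Bigl[\exp\Bigl(-2\int_0^sV_F(r,W_r)\,dr\Bigr)\Bigm|W_s=z\Bigr].
$$
The time integral converges a.s. by Lemma 2.3(ii). Thus $Q_j$ is a positive measure of total mass $q_j$. Taking Laplace transforms shows that it solves $\dot Q=\frac12\Delta Q-2V_FQ$. If all the $Q_j$ are defined, then their tree sums are positive with total masses $q_J$, and so
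$$
\mathcal T(Q_1,\dots,Q_n)=q_{\mu,t}(x)\,\Pi_x, \tag{3.5}
$$
where $\Pi_x$ is the law of a random measure carried by $F$.

## 4. Hitting and local approximation

In this section we consider a single ball $B=B_0^\varepsilon$, at first without any exterior region. Put
$$
u=u_B,\qquad U=-V_B,\qquad m(s)=\lambda u(s),\qquad M(s)=\lambda U(s).
$$
Then $m(1)=\chi$, $\dot U=\frac12\Delta U+U^2$, and
$$
M(s)=m(s)\bigl(\mathcal L[1_B\tilde\eta_s\mid\tilde\eta_sB>0]-1\bigr). \tag{4.1}
$$
Let $\beta(s)=\varepsilon/\sqrt s$ for $d\ge3$, and $\beta(s)=\alpha(s)$ for $d=2$.

**Lemma 4.1.** *Uniformly for $\varepsilon^2\le s\le s'$,*
$$
\|M(s')-M(s)\|\lesssim\int_s^{s'}\alpha(r)^2r^{-d/2}\,dr,\qquad\|U(s)-M(s)p_s\|\lesssim\alpha(s)\beta(s)\,p_{As}.
$$

*Proof.* By the scaling relation [11, Lemma 8.1], the law of $\varepsilon^{-2}\eta_{\varepsilon^2s}(\varepsilon\,\cdot)$ under $N_{\varepsilon z}$ is $\varepsilon^{-2}N_z\{\eta_s\in\cdot\}$. We may therefore take $\varepsilon=1$. For $r\ge1$, Lemma 2.3 gives $\|U(r)^2\|\lesssim\alpha(r)^2r^{-d/2}p_{Ar}$. The first bound follows since $\dot M=\lambda U^2$. Next,
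$$
U(s)-M(s)p_s=\bigl(T_{s-1}U(1)-M(1)p_s\bigr)+\int_1^s\bigl(T_{s-r}U(r)^2-p_s\,\lambda U(r)^2\bigr)\,dr. \tag{4.2}
$$
By Lemma 2.5, the norm of this expression is at most a constant times
$$
\Bigl(s^{-1/2}+\int_1^s\alpha(r)^2r^{-d/2}(r/s)^{1/2}\,dr\Bigr)p_{As}.
$$
This is the required bound for $d\ge4$, and by (2.2) also for $d=2$.

For $d=3$ it gives $s^{-1/2}\log(es)\,p_{As}$, and we remove the logarithm by iterating once. The bound just obtained yields
$$
U(r)^2=M(r)^2(4\pi r)^{-3/2}p_{r/2}+O\bigl(r^{-2}\log(er)\bigr)p_{Ar}.
$$
Insert this into (4.2). By the two estimates of Lemma 2.5, the terms contribute at most constant multiples of $p_{As}$ times
$$
\int_1^sr^{-3/2}(r/s)\,dr\qquad\text{and}\qquad\int_1^sr^{-2}\log(er)(r/s)^{1/2}\,dr .
$$
Both integrals are $O(s^{-1/2})$. ∎

Now add an exterior set $F$ disjoint from $B_0^R$. Let $Q$ be the function $Q_j$ for $x_j=0$, and put
$$
D=V_F-V_{F\cup B}=N_z\bigl([1_F\eta_s]([1_B\eta_s]-1)\bigr).
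$$
Then $\|D\|=2u$, and Lemma 2.1 shows that
$$
\dot D=\tfrac12\Delta D-2V_FD+D^2. \tag{4.3}
$$
The next result separates the interior from the exterior. Let $\gamma'=\gamma$ for $d\ge3$ and $\gamma'=\chi$ for $d=2$, so that $\gamma'\lesssim\gamma$.

**Lemma 4.2.** *Uniformly in $F$:*

(i) *$\|D(s)-M(h)Q(s)\|\lesssim\gamma'\chi\,k(s)\,p_{As}$ for $s\le h$;*

(ii) *$\|D(s)-M(1)Q(s)\|\lesssim\gamma\chi\,k(s)\,p_{As}$ for $s\le t$.*

*Proof.* (i) Let $s\le h$. We first note that
$$
\|U(s)-M(h)p_s\|\lesssim\gamma'\chi\,k(s)\,p_{As}. \tag{4.4}
$$
For $s\ge\varepsilon^2$, Lemma 4.1 and (3.4) give this with $k(s)$ replaced by $(h/s)^{1/2}$ when $d\ge3$, and by $(1+\log(h/s))^3$ when $d=2$. For $s<\varepsilon^2$ we have $\beta(s)\gtrsim1$. By Lemma 2.3(iii), the left side is then $\lesssim\alpha(s)\beta(s)e^{\varepsilon^2/s}p_{As}$, which again suffices.

Since $\operatorname{dist}(z,F)+|z|\ge R$, Lemma 2.3(ii) and (3.2) give
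$$
u_F(s)\,k(s)\,p_{As}\lesssim s^{-1}e^{-ch/s}p_{2As}. \tag{4.5}
$$
Now $D-U=N_z(([1_F\eta_s]-1)([1_B\eta_s]-1))$. By Lemma 2.4 for the sets $B$ and $F$, together with (3.4) and (4.5),
$$
\|D(s)-U(s)\|\le8\int_0^sT_{s-r}(u\,u_F)(r)\,dr\lesssim\chi\,e^{-ch/s}p_{As}.
$$
A compound Poisson law satisfies $\|\exp(\Lambda-\|\Lambda\|)-1\|\le2\|\Lambda\|$. Hence, in the same way,
$$
\|Q(s)-p_s\|\le4\int_0^sT_{s-r}(p_r\,u_F(r))\,dr\lesssim e^{-ch/s}p_{As}.
$$

Put $X=(D-U)-M(h)(Q-p)$. The last two bounds show that $T_{s-r}\|X(r)\|\to0$ as $r\to0$. Moreover,
$$
\dot X=\tfrac12\Delta X-2V_FX-2V_F\bigl(U-M(h)p\bigr)+(D+U)(D-U).
$$
Estimate the third term by (4.4) and (4.5). In the fourth, use $\|D+U\|\lesssim\chi k(s)s^{-d/2}$ and (3.2). Lemma 2.2 then gives
$$
\|X(s)\|\lesssim\chi\,p_{As}\int_0^h\bigl(\gamma'r^{-1}+\chi r^{-d/2}\bigr)e^{-ch/r}\,dr\lesssim\chi\bigl(\gamma'+\chi R^{2-d}\bigr)p_{As}\lesssim\gamma'\chi\,p_{As}.
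$$
Since $D-M(h)Q=X+(U-M(h)p)$, this proves (i).

(ii) For $h<s\le t$, apply Lemma 2.2 on $[h,s]$ to $D-M(h)Q$, whose source term is $D^2$. By (i), (3.4) and (3.3),
$$
\|D(s)-M(h)Q(s)\|\lesssim\Bigl(\gamma'\chi+\chi^2\int_h^tr^{-d/2}\,dr\Bigr)p_{As}\lesssim\gamma\chi\,p_{As}.
$$
Finally, $\|M(1)-M(h)\|\lesssim\gamma\chi$ by Lemma 4.1 and (3.3), and $\|Q(s)\|=p_s$. ∎

## 5. Multiple hits and decoupling

We turn to $n$ balls $B_j=B_{x_j}^{\varepsilon_j}$ with radii $\varepsilon_j\le\varepsilon$. In this section $F$ may be any Borel set disjoint from the balls. For nonempty $J\subset[n]$, put
$$
u_J(s,z)=N_z\{\eta_sB_j>0,\ j\in J\},\qquad\chi_J=\prod_{j\in J}\chi(\varepsilon_j).
$$
The first lemma shows that every superfluous hit costs a factor $\gamma$.

**Lemma 5.1.** *For $s\le t$:*

(i) *$u_J(s)\lesssim\chi_J\,k(s)\,q_J(As)$;*

(ii) *$\int_0^sT_{s-r}(u_ju_J)(r)\,dr\lesssim\gamma\chi_J\,q_J(As)$ when $J\ne\{j\}$;*

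(iii) *$u_{J\cup\{j\}}(s)\lesssim\gamma\chi_J\,q_J(As)$ when $j\notin J$.*

*Proof.* Part (i) follows by induction from (3.4) and Lemmas 2.4 and 3.1. By (i) and Lemma 3.1(iii),
$$
(u_ju_J)(r)\lesssim\chi\,r^{-d/2}e^{-ch/r}\,\chi_J\,q_J(Ar).
$$
Hence (ii) follows from Lemma 3.1(ii) and (3.3). For (iii), Lemma 2.4 gives
$$
u_{J\cup\{j\}}(s)\le2\int_0^sT_{s-r}\Bigl(u_ju_J+{\sum_{I\subset J}}'u_{I\cup\{j\}}u_{J\setminus I}\Bigr)(r)\,dr .
$$
The first term is covered by (ii). The others are covered by induction on $|J|$, part (i) and Lemma 3.1. ∎

Now define
$$
D_J(s,z)=N_z\Bigl([1_F\eta_s]\prod_{j\in J}([1_{B_j}\eta_s]-1)\Bigr),\qquad Z=E_\mu\Bigl([1_F\xi_t]\prod_{j\le n}([1_{B_j}\xi_t]-1)\Bigr).
$$
Note that $\|D_J\|\le2^{|J|}u_J$. Up to a small error, $Z$ is a tree sum of the one-ball functions $D_j$.

**Lemma 5.2.** *Uniformly in $F$,*
$$
\|Z-\mathcal T(D_1,\dots,D_n)\|\lesssim\gamma\,\chi_{[n]}\,q_{\mu,t}(x).
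$$

*Proof.* Put $B_J=\bigcup_{j\in J}B_j$. Then $V_F-V_{F\cup B_J}=\sum_{\emptyset\ne I\subset J}D_I$, and this sum solves (4.3). Möbius inversion gives
$$
\dot D_J=\tfrac12\Delta D_J-2V_FD_J+\sum_{I\cup I'=J}D_ID_{I'},
$$
where the sum is over ordered pairs of nonempty sets.

Let $\hat D_J$ be the tree sums generated by $D_1,\dots,D_n$. We claim that
$$
\|D_J(s)-\hat D_J(s)\|\lesssim\gamma\chi_J\,q_J(As),\qquad s\le t. \tag{5.1}
$$
The difference vanishes for $|J|=1$. For $|J|\ge2$, we have $D_J(r)\to0$ uniformly as $r\to0$. By Lemma 2.2, $D_J(s)$ is then the integral over $(0,s)$ of $S_{s,r}$ applied to the last sum. There are three kinds of terms.

If $I=J$, the term is $\lesssim u_Ju_j$ in norm for some $j\in J$, and Lemma 5.1(ii) applies. The case $I'=J$ is symmetric.

If $I$ and $I'$ are proper subsets sharing an element $j$, then $u_{I'}\le u_{(J\setminus I)\cup\{j\}}$. By Lemma 5.1(i) and (iii), the term is $\lesssim\gamma\chi_Jk(r)(q_Iq_{J\setminus I})(Ar)$.

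If $I$ and $I'$ are disjoint, then $D_ID_{I'}-\hat D_I\hat D_{I'}$ obeys the same bound, by the induction hypothesis and Lemmas 3.3 and 5.1(i).

In the last two cases, Lemma 3.1 bounds the integral as required. This proves (5.1).

Comparing Laplace transforms, we get
$$
\mathcal L_\mu(1_{F\cup B_J}\xi_t)=\mathcal L_\mu(1_F\xi_t)\exp\Bigl(\sum_{\emptyset\ne I\subset J}\mu D_I(t)\Bigr).
$$
Multiply by $(-1)^{n-|J|}$ and sum over $J\subset[n]$. This gives
$$
Z=\mathcal L_\mu(1_F\xi_t)\sum_{l\ge1}\frac1{l!}\sum_{I_1\cup\dots\cup I_l=[n]}\mu D_{I_1}(t)\cdots\mu D_{I_l}(t),
$$
where the sets $I_i$ are nonempty. By (5.1) and Lemma 3.2, the disjoint sequences contribute $\mathcal T(D_1,\dots,D_n)$, up to the asserted error.

For any other sequence, put $I_i'=I_i\setminus(I_1\cup\dots\cup I_{i-1})$. The nonempty sets $I'_i$ form a partition of $[n]$. By Lemma 5.1 and (3.3),
$$
\|\mu D_{I_i}(t)\|\lesssim\chi_{I_i'}\,\mu q_{I_i'}(At),
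$$
where the right side is read as $1$ if $I_i'=\emptyset$. The bound holds with an extra factor $\gamma$ whenever $I_i'\ne I_i$, and this happens at least once. By Lemma 3.2, the product is therefore at most $L^l\gamma\chi_{[n]}q_{\mu,t}(x)$ in norm, for some constant $L$. There are at most $2^{nl}$ sequences of length $l$, so summation completes the proof. ∎

## 6. Scaling limits in the plane

For $d=2$, the stationary cluster has the following explicit asymptotics.

**Theorem 6.1.** *Let $d=2$ and $\varepsilon\to0$.*

(i) *For some constant $\kappa$,*
$$
\frac{2\pi}{\chi(\varepsilon)}=|\log\varepsilon|-\log\tfrac43\cdot\log|\log\varepsilon|+\kappa+O\Bigl(\frac{\log|\log\varepsilon|}{|\log\varepsilon|}\Bigr).
$$

(ii) *Given $\tilde\eta B_0^\varepsilon>0$, the random measure $2\pi\varepsilon^{-2}|\log\varepsilon|^{-1}\tilde\eta(\varepsilon\,\cdot)$ on $B_0^1$ converges in distribution to $\vartheta\lambda$, where $\vartheta$ is exponential with mean one.*

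In particular, the normalizing function $|\log\varepsilon|\chi(\varepsilon)$ of [11] tends to $2\pi$.

*Proof.* Put $\tau=2|\log\varepsilon|$. By scaling, $\varepsilon^{-2}\tilde\eta(\varepsilon\,\cdot)$ has the same law as $\tilde\eta_s$ with $s=e^\tau$. We therefore use the notation of Section 4 for the unit ball. Thus $\chi(\varepsilon)=m(e^\tau)$, and $m(s)\asymp\alpha(s)=1/\log(e+s)$ for $s>4$.

(i) Since $u=-U\{0\}$, Lemma 4.1 gives, for $1\le r\le s$,
$$
u(r)^2=\frac{m(r)^2}{4\pi r}\,p_{r/2}+O\bigl(\alpha(r)^3/r\bigr)p_{Ar},\qquad|m(r)^2-m(s)^2|\lesssim\alpha(r)^3\log(s/r).
$$
Insert these into (4.2), evaluated on $\{0\}$. By Lemma 2.5 and (2.2),
$$
u(s)=m(s)p_s-\frac{m(s)^2}{4\pi}\int_0^s(p_{s-r/2}-p_s)\frac{dr}r+O\bigl(\alpha(s)^3\bigr)p_{As}.
$$
Now $\lambda(p_sp_{s'})=1/(2\pi(s+s'))$, and so
$$
\int_0^s\lambda\bigl(p_s(p_{s-r/2}-p_s)\bigr)\frac{dr}r=\frac1{4\pi s}\int_0^1\Bigl(\frac1{1-\theta/4}-1\Bigr)\frac{d\theta}\theta=\frac{\log\frac43}{4\pi s}.
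$$
Hence
$$
-\dot m(s)=\lambda u(s)^2=\frac{m(s)^2}{4\pi s}\Bigl(1-\frac{m(s)}{2\pi}\log\tfrac43+O\bigl(\alpha(s)^2\bigr)\Bigr).
$$
The function $a(\tau)=4\pi/m(e^\tau)\asymp\tau$ therefore satisfies
$$
a'=1-2a^{-1}\log\tfrac43+O(\tau^{-2}).
$$
One integration gives $a=\tau+O(\log\tau)$. Substituting this and integrating again, we get
$$
a=\tau-2\log\tfrac43\cdot\log\tau+\text{const}+O(\tau^{-1}\log\tau),
$$
which is (i).

(ii) Let $g\ge0$ be bounded and carried by $B_0^1$, with $\lambda g>0$. Let $v$ solve the evolution equation with initial value $g/\tau$, and put $\omega(s)=\lambda v(s)$. Then $v(s)\lesssim\tau^{-1}p_{s+1}$ and $\dot\omega=-\lambda v^2$. In particular $|\dot\omega|\lesssim\omega/(\tau(s+1))$. Hence $\omega\asymp1/\tau$ on $[0,e^\tau]$, and
$$
1/\omega(e^{\sqrt\tau})=\tau/\lambda g+O(\sqrt\tau).
$$
Taking Laplace transforms in Lemma 4.1 gives $v(s)=\omega(s)p_s+O(\log^{-2}s)p_{As}$. Thus, on $[e^{\sqrt\tau},e^\tau]$,
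$$
\frac d{ds}\frac1\omega=\frac1{4\pi s}+O\Bigl(\frac\tau{s\log^2s}\Bigr),
$$
and so $1/\omega(e^\tau)=\tau/\lambda g+\tau/4\pi+O(\sqrt\tau)$. With $s=e^\tau$, we obtain from (i)
$$
E\bigl[e^{-\tilde\eta_sg/\tau}\bigm|\tilde\eta_sB_0^1>0\bigr]=1-\frac{\omega(s)}{m(s)}\to\frac1{1+\lambda g/4\pi}.
$$
This is the Laplace functional of $\vartheta\lambda/4\pi$. ∎

## 7. Local conditioning and exact rates

We can now state the main results. Put
$$
B_j=B_{x_j}^{\varepsilon_j},\qquad F=\Bigl(\bigcup_jB_{x_j}^R\Bigr)^c,\qquad H=\{\xi_tB_j>0,\ j\le n\}.
$$
Let $\mathcal L_\mu[\,\cdot\,\|\,\xi_t^{\otimes n}]_x$ be the continuous version of the Palm distribution from [11, Theorem 6.3]. For $d\ge3$, let $\tilde\xi$ be the self-similar pseudo-random measure of [10, 11], and put $c_d=\lim_{\varepsilon\to0}\varepsilon^{2-d}\chi(\varepsilon)$.

**Theorem 7.1.** *Fix $d\ge2$, $n\ge1$, $t>0$, $\mu$ and a bounded set $K\subset\mathbb R^d$. There is a $\gamma_0>0$ such that the following bounds hold uniformly for*
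$$
x_j\in K,\qquad0<\varepsilon_j\le\varepsilon<R\le\tfrac12,\qquad|x_i-x_j|\ge2R\ \ (i\ne j),\qquad\gamma(\varepsilon,R)\le\gamma_0 .
$$

(i) *The hitting probability satisfies*
$$
P_\mu(H)=q_{\mu,t}(x)\prod_{j\le n}\chi(\varepsilon_j)\,\bigl(1+O(\gamma(\varepsilon,R))\bigr).
$$

(ii) *The conditional law satisfies*
$$
\Bigl\|\mathcal L_\mu\bigl[(1_{B_j}\xi_t)_{j\le n},1_F\xi_t\bigm|H\bigr]-\bigotimes_{j\le n}\mathcal L[1_{B_j}\tilde\eta\mid\tilde\eta B_j>0]\otimes\mathcal L_\mu[1_F\xi_t\,\|\,\xi_t^{\otimes n}]_x\Bigr\|\lesssim\gamma(\varepsilon,R).
$$

(iii) *For $d\ge3$, we may replace $\chi(\varepsilon_j)$ by $c_d\varepsilon_j^{d-2}$ in (i), and $\tilde\eta$ by $\tilde\xi$ in (ii).*

**Theorem 7.2.** *Fix $d\ge2$, $n\ge1$, $t>0$, $\mu$ and distinct points $x_1,\dots,x_n$, and take $\varepsilon_j=\varepsilon$ for all $j$. There are constants $c_0,\varepsilon_0,R_0>0$ such that, whenever $\varepsilon\le\varepsilon_0$ and $\varepsilon<R\le R_0$,*
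$$
\inf_{\Lambda,\Lambda'}\Bigl\|\mathcal L_\mu\bigl[(1_{B_j}\xi_t)_{j\le n},1_F\xi_t\bigm|H\bigr]-\Lambda\otimes\Lambda'\Bigr\|\ge c_0\,\gamma(\varepsilon,R).
$$
*The infimum extends over all laws $\Lambda$ for the $n$-tuple of interior measures and all laws $\Lambda'$ for the exterior measure.*

Thus, in the setting of Theorem 7.2, the distance in Theorem 7.1(ii) has exact order $\gamma(\varepsilon,R)$. Asymptotic independence holds if and only if $R/\varepsilon\to\infty$ when $d\ge3$, and if and only if $|\log R|=o(|\log\varepsilon|)$ when $d=2$. We make no claim of optimality for the error in Theorem 7.1(i).

For fixed $R$, we obtain Theorem 9.1 of [11] with rate $\varepsilon$ for $d\ge3$ and $1/|\log\varepsilon|$ for $d=2$. In the plane, Theorem 6.1 then gives the formula in the Introduction. It also shows that, as $\gamma\to0$, the rescaled interior measures converge to $\vartheta_1\lambda,\dots,\vartheta_n\lambda$ with independent standard exponential $\vartheta_j$, asymptotically independently of the exterior.

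*Proof of Theorem 7.1.* Let $\Lambda_j=\mathcal L[1_{B_j}\tilde\eta\mid\tilde\eta B_j>0]$ and $M_j=\chi(\varepsilon_j)(\Lambda_j-1)$. By (4.1), Lemma 4.2(ii) and (3.4), for $s\le t$,
$$
\|D_j-M_jQ_j\|\lesssim\gamma\chi(\varepsilon_j)k(s)q_j(As),\qquad\|D_j\|+\|M_jQ_j\|\lesssim\chi(\varepsilon_j)k(s)q_j(As).
$$
In $\mathcal T(D_1,\dots,D_n)$, replace $D_j$ by $M_jQ_j$ for one index at a time. Lemmas 3.3 and 5.2, with (3.5), yield
$$
\Bigl\|Z-q_{\mu,t}(x)\,\Pi_x\prod_jM_j\Bigr\|\lesssim\gamma\,\chi_{[n]}\,q_{\mu,t}(x).
$$
Restrict both terms to the set of measures that charge every $B_j$. This gives
$$
\Bigl\|P_\mu\{1_{F\cup B_{[n]}}\xi_t\in\cdot\,;H\}-q_{\mu,t}(x)\,\chi_{[n]}\,\Pi_x\prod_j\Lambda_j\Bigr\|\lesssim\gamma\,\chi_{[n]}\,q_{\mu,t}(x).
$$
Comparing total masses proves (i). The sets $B_1,\dots,B_n,F$ are disjoint, so the convolution may be identified with a product measure. After normalization, we get (ii) with $\Pi_x$ in place of the Palm law.

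To identify $\Pi_x$, let $\varepsilon\to0$ for fixed $x$ and $R$. We have just shown that $\mathcal L_\mu[1_F\xi_t\mid H]\to\Pi_x$. By [11, Theorem 9.1], the same laws converge to $\mathcal L_\mu[1_F\xi_t\,\|\,\xi_t^{\otimes n}]_x$, so the two limits agree. This is our only use of that theorem.

For $d\ge3$, Lemma 4.1 shows that $M(s)$ has a limit in norm as $s\to\infty$, with $\|M(\infty)-M(1)\|\lesssim\chi^2\lesssim\gamma\chi$. By scaling, $m(\infty)=c_d\varepsilon^{d-2}$. By [11, Theorem 8.3(iv)], the law of $\tilde\eta_s$ converges in total variation to that of $\tilde\xi$, on the measures charging any given ball and restricted to it. Hence (4.1) holds for $s=\infty$ with $\tilde\xi$ in place of $\tilde\eta_s$, and (iii) follows. ∎

For the lower bound, we construct an exterior test function that is correlated with an interior event. Translate so that $x_1=0$, and put
$$
\ell=\log(1/h),\qquad b=1/\ell .
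$$
Below, $o(\cdot)$ refers to the limit where both $R$ and $\gamma$ tend to $0$. We may assume that $h<b<t\wedge1$.

Let $f\ge0$ be bounded, with bounded support contained in $F$, and let $v$ solve the evolution equation with $v_0=f$. For a ball $C\subset F^c$, put
$$
w_C(s,z)=N_z[e^{-\eta_sf};\,\eta_sC>0],\qquad\chi_C=P\{\tilde\eta C>0\}.
$$
The functional $\phi(\Lambda)=\int e^{-\zeta f}1\{\zeta F^c=0\}\Lambda(d\zeta)$ on $\mathcal A$ is multiplicative and has norm one. It maps $V_F$ to $v$, and it maps the function $D$ for the ball $C$ to $-w_C$. Hence, by (4.3),
$$
\dot w_C=\tfrac12\Delta w_C-2vw_C-w_C^2. \tag{7.1}
$$
Further put
$$
Y_s=\exp\Bigl(-2\int_0^sv(r,W_r)\,dr\Bigr),\qquad\varphi_y(s,z)=p_s(z-y)\,E_y[Y_s\mid W_s=z].
$$
Suppose that $f$ vanishes on $B_y^R$, and that $C\subset B_y^{\varepsilon'}$ with $\varepsilon'\le\varepsilon$. Integrating $e^{-\zeta f}1\{\zeta C>0\}$ in Lemma 4.2(ii), with exterior set $(B_y^R)^c$, gives
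$$
|w_C(s)-\chi_C\varphi_y(s)|\lesssim\gamma(\varepsilon',R)\,\chi(\varepsilon')\,k(s)\,p_{As}(\cdot-y),\qquad s\le t. \tag{7.2}
$$

**Lemma 7.3.** *For all sufficiently small $R$ and $\gamma$, there are a bounded function $f\ge0$, vanishing on $B_0^R$ and supported within distance $O(R)$ of $0$, and two balls $C,C'\subset B_0^\varepsilon$, such that:*

(i) *$\chi_C\asymp\chi_{C'}\asymp\chi$;*

(ii) *$\lambda f\lesssim1$, $\int_0^t\sup_zv(s,z)\,ds\lesssim1$, and $\int_b^t\sup_zv(s,z)\,ds=o(1)$;*

(iii) *the function $\rho=w_C/\chi_C-w_{C'}/\chi_{C'}$ satisfies $|\lambda\rho(b)|\gtrsim\gamma$.*

*Proof.* We take $f=h^{-1}1_{B_{y_0}^R}$ for $d\ge3$, and $f=(\ell h)^{-1}1_{B_{y_0}^R}$ for $d=2$, with $y_0$ chosen below. In both cases, (ii) follows from $v(s)\le T_sf\le\sup f\wedge(s^{-d/2}\lambda f)$. The Feynman–Kac formula then gives, for $s\le t$,
$$
v(s)\asymp T_sf,\qquad Y_s\asymp1,\qquad1-Y_s\asymp\int_0^sv(r,W_r)\,dr .
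$$

*Case $d\ge3$.* Write $E_yY_b=\psi(y-y_0)$, where $\psi$ does not depend on $y_0$. Then
$$
1-\psi(z)\asymp\int_0^bT_{2r}f(y_0+z)\,dr .
$$
This is $\gtrsim1$ for $|z|=3R$, and $\lesssim L^{2-d}$ for $|z|=LR$ with $L\ge3$. For a large fixed $L$, the function $\psi$ thus changes by an amount $\gtrsim1$ along a radial segment from $|z|=3R$ to $|z|=LR$. Divide this segment into $O(R/\varepsilon)$ pieces of length at most $\varepsilon$. For one piece, with endpoints $z$ and $z'$, we have $|\psi(z)-\psi(z')|\gtrsim\varepsilon/R=\gamma$.

Take $y_0=-(z+z')/2$. Let $C$ and $C'$ be the balls of radius $\theta\varepsilon$ around $y_0+z$ and $y_0+z'$, where $\theta\le1/2$. They lie in $B_0^\varepsilon$, and $f$ vanishes on $B_0^{2R}$. Applying (7.2) to each ball with $\varepsilon'=\theta\varepsilon$, we get
$$
\lambda\rho(b)=\psi(z)-\psi(z')+O(\theta\gamma),
$$
with a constant independent of $\theta$. A small fixed $\theta$ gives (i) and (iii).

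*Case $d=2$.* Now $\gamma\asymp\chi\ell$. Take $|y_0|=2R$, $C=B_0^\varepsilon$ and $C'=B_0^{\varepsilon^L}$. Let $W$ start at $0$, and write $Y=Y_b$, $w=w_C$ and $\varphi=\varphi_0$. By (7.2) with $\varepsilon'=\varepsilon^L$,
$$
\lambda w_{C'}(b)/\chi_{C'}=EY+O(\gamma/L),
$$
with a constant independent of $L$. It is thus enough to show that $\lambda w(b)/\chi-EY\gtrsim\gamma$, and then to fix a large $L$.

Lemma 4.2(i) gives $w(h)=m(h)\varphi(h)+O(\chi^2)p_{Ah}$. By (7.1), the Feynman–Kac formula and time reversal,
$$
\lambda w(b)=m(h)\,E\Bigl[Y\exp\Bigl(-\int_h^bw(s,W_s)\,ds\Bigr)\Bigr]+O(\chi^2).
$$
Put
$$
\Sigma=\int_h^bp_s(W_s)\,ds,\qquad\Sigma'=\int_h^b\varphi(s,W_s)\,ds,
$$
so that $0\le\Sigma'\le\Sigma\lesssim\ell$. By (7.2), the integral in the exponent equals $\chi\Sigma'+O(\gamma^2)$. Hence
$$
\frac{\lambda w(b)}{m(h)}=EY-\chi E[Y\Sigma']+O(\chi+\gamma^2),\qquad\frac{m(b)}{m(h)}=1-\chi E\Sigma+O(\chi+\gamma^2),
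$$
where the second relation is the same calculation for $f=0$. Lemma 4.1 also gives $m(b)/\chi=1+O(\chi\log\ell)=1+o(\gamma)$. Combining these relations, we obtain
$$
\lambda w(b)/\chi-EY=\chi E[Y(\Sigma-\Sigma')]-\chi\operatorname{Cov}(Y,\Sigma)+o(\gamma). \tag{7.3}
$$

For $r\le s$ we have $E[p_s(W_s)\mid W_r]=p_{2s-r}(W_r)$, and so
$$
\operatorname{Cov}\bigl(p_r(W_r),p_s(W_s)\bigr)=\frac{p_{2s-r/2}(0)-p_{2s}(0)}{4\pi r}\lesssim s^{-2}.
$$
Hence $\operatorname{Var}\Sigma\lesssim\ell$. (A random walk analogue appears in [12].) The covariance term in (7.3) is therefore $O(\chi\sqrt\ell)=o(\gamma)$.

For $h\le r\le s$ and $|W_r|\le\sqrt r$, we have $T_rf(W_r)\gtrsim1/(\ell r)$ and $p_{2s-r}(W_r)\gtrsim1/s$. Consequently,
$$
E[Y(\Sigma-\Sigma')]\gtrsim\int_h^bE\bigl[p_s(W_s)(1-Y_s)\bigr]\,ds\gtrsim\int_h^b\frac{ds}s\int_h^s\frac{dr}{\ell r}=\frac{\log^2(b/h)}{2\ell}\asymp\ell .
$$
Thus (7.3) is $\gtrsim\chi\ell\asymp\gamma$, as required. ∎

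*Proof of Theorem 7.2.* First assume that $R$ and $\gamma$ are small, and choose $f,C,C'$ as in Lemma 7.3. Constants may now depend on $x$. Fix $R^*\le1/2$ with $4R^*\le|x_i-x_j|$ for all $i\ne j$. Define $\gamma^*$ and $k^*$ as before, with $R^*$ in place of $R$. Then $\gamma^*=o(\gamma)$.

Put $\sigma=\lambda\rho(b)$. We first show that
$$
|\rho(s)-\sigma p_s|\le o(\gamma)\,k^*(s)^2\,p_{As},\qquad s\le t. \tag{7.4}
$$
Applying (7.2) to $C$ and $C'$ with $y=0$ and $\varepsilon'=\varepsilon$ gives $|\rho(s)|\lesssim\gamma k(s)p_{As}$, and hence $|\sigma|\lesssim\gamma$. This proves (7.4) for $s\le b$, since then $k(s)\le(b/s)^{1/2}k^*(s)\lesssim b^{1/2}k^*(s)^2$. For $b\le s\le t$, we use (7.1) on $[b,s]$, together with (3.4) and Lemma 2.5, to get
$$
|\rho(s)-\sigma p_s|\lesssim\Bigl(\gamma(b/s)^{1/2}+\gamma\int_b^t\sup_zv(r,z)\,dr+\chi\int_b^tr^{-d/2}\,dr\Bigr)p_{As}.
$$
The last term in parentheses is $O(\varepsilon\sqrt\ell)$ for $d\ge3$ and $O(\chi\log\ell)$ for $d=2$. In both cases it is $o(\gamma)$, and (7.4) follows.

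Let $H_C$ be the event $H$ with $B_1$ replaced by $C$, and write $w_j=w_{B_j}$. Apply Lemma 5.2 to the balls $C,B_2,\dots,B_n$, with $R^*$ in place of $R$ and with $F$ unchanged. Then apply $\phi$. This gives
$$
E_\mu[e^{-\xi_tf};H_C]=\mathcal T^f(w_C,w_2,\dots,w_n)+O(\gamma^*\chi^n),
$$
and similarly for $C'$. Here $\mathcal T^f$ is the scalar tree sum obtained from $\mathcal T$ on replacing $V_F$ by $v$, and $\mathcal L_\mu(1_F\xi_t)$ by $e^{-\mu v(t)}$. It is multilinear and positive, and it obeys the bound of Lemma 3.3 with $k^*$ in place of $k$.

Put $\Theta=1_{H_C}/\chi_C-1_{H_{C'}}/\chi_{C'}$. By (7.4) and (3.4),
$$
E_\mu[e^{-\xi_tf}\Theta]=\sigma\,\mathcal T^f(p,w_2,\dots,w_n)+o(\gamma)\chi^{n-1}.
$$
Keeping only the partition into singletons, and using (7.2) and Lemma 7.3(ii), we get
$$
\mathcal T^f(p,w_2,\dots,w_n)\ge e^{-\mu v(t)}\,\mu p_t\prod_{j\ge2}\mu w_j(t)\gtrsim\chi^{n-1}.
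$$
Now $|\sigma|\gtrsim\gamma$, the variable $\Theta$ vanishes outside $H$, and $P_\mu(H)\asymp\chi^n$. It follows that
$$
\bigl|E_\mu[e^{-\xi_tf}\chi\Theta\mid H]\bigr|\gtrsim\gamma .
$$

On the other hand, Theorem 7.1(ii) with radius $R^*$ gives $P_\mu[H_C\mid H]=\chi_C/\chi+O(\gamma^*)$, and similarly for $C'$. Thus $E_\mu[\chi\Theta\mid H]=o(\gamma)$. The bounded interior variable $\chi\Theta$ and the bounded exterior variable $e^{-\xi_tf}$ therefore have a conditional covariance of absolute value $\gtrsim\gamma$. Their covariance vanishes under any product law, so the distance to every such law is $\gtrsim\gamma$.

This proves the theorem when $R\le R_0$ and $\gamma\le\gamma_1$, for some constants $R_0,\gamma_1>0$. If $\gamma>\gamma_1$, increase $R$ until $\gamma=\gamma_1$. The new radius is at most $R_0$ when $\varepsilon$ is small enough. Shrinking $F$ cannot increase the infimum, which is therefore $\gtrsim\gamma_1$. Since $\gamma<1$, the assertion follows in this case too. ∎

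## References

[1] Bai, T., Chen, X. and Lin, S. (2026). Critical branching random walks on $\mathbb Z^2$: local survival probabilities and Yaglom limit theorems. arXiv:2609.15538.

[2] Bertoin, J. and Le Gall, J.-F. (2006). Stochastic flows associated to coalescent processes III: Limit theorems. *Illinois J. Math.* **50** 147–181.

[3] Dawson, D. A., Iscoe, I. and Perkins, E. A. (1989). Super-Brownian motion: path properties and hitting probabilities. *Probab. Theory Related Fields* **83** 135–205.

[4] Dawson, D. A. and Perkins, E. A. (1991). Historical processes. *Mem. Amer. Math. Soc.* **93**, no. 454.

[5] Dynkin, E. B. (1991). Branching particle systems and superprocesses. *Ann. Probab.* **19** 1157–1194.

[6] Fleischman, J. (1978). Limiting distributions for branching random fields. *Trans. Amer. Math. Soc.* **239** 353–389.

[7] Galaktionov, V. A., Kurdyumov, S. P. and Samarskii, A. A. (1986). On asymptotic "eigenfunctions" of the Cauchy problem for a nonlinear parabolic equation. *Math. USSR Sb.* **54** 421–455.

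[8] Gmira, A. and Véron, L. (1984). Large time behaviour of the solutions of a semilinear parabolic equation in $\mathbb R^N$. *J. Differential Equations* **53** 258–276.

[9] Iyer, G., Leger, N. and Pego, R. L. (2015). Limit theorems for Smoluchowski dynamics associated with critical continuous-state branching processes. *Ann. Appl. Probab.* **25** 675–713.

[10] Kallenberg, O. (2008). Some local approximations of Dawson–Watanabe superprocesses. *Ann. Probab.* **36** 2176–2214.

[11] Kallenberg, O. (2013). Local conditioning in Dawson–Watanabe superprocesses. *Ann. Probab.* **41** 385–443.

[12] Lalley, S. P. and Zheng, X. (2011). Occupation statistics of critical branching random walks in two or higher dimensions. *Ann. Probab.* **39** 327–368.

[13] Lee, T.-Y. (1991). Conditional limit distributions of critical branching Brownian motions. *Ann. Probab.* **19** 289–311.

[14] Le Gall, J.-F. (1994). A lemma on super-Brownian motion with some applications. In *The Dynkin Festschrift* 237–251. Birkhäuser, Boston.

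[15] Salisbury, T. S. and Verzani, J. (1999). On the conditioned exit measures of super Brownian motion. *Probab. Theory Related Fields* **115** 237–285.
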